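\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, xcolor, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\supp}{supp}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}

\title{Odd cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

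\begin{document}

\begin{abstract}
Cutting all faces of a cubical $d$-polytope in half produces a closed hypersurface immersed with normal crossings in the $(d-1)$-sphere.
We prove that every smooth normal crossing immersion arises in this way, up to additional embedded components.
This extends to convex polytopes of any dimension the results of E.~Babson and C.~Chan for cubical spheres and of A.~Schwartz and G.~M.~Ziegler for $4$-polytopes.
It follows that the $f$-vectors of cubical polytopes and of cubical PL spheres take the same values modulo~$2$, and that a cubical $d$-polytope with an odd number of facets exists if and only if $d \in \{2,3,4,5,7,8,15,31,63,127\}$.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Simplicial and cubical polytopes are two classical families of polytopes whose facets all have the same combinatorial type.
The face numbers of the former are completely understood.
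Those of the latter are not, and they obey unexpected congruences: G.~Blind and R.~Blind~\cite{BlindBlind} proved that a cubical polytope of even dimension at least~$4$ has an even number of vertices.
Such congruences have a topological origin.
The midplanes of the faces of a cubical $d$-polytope assemble into a closed hypersurface immersed in the sphere~$S^{d-1}$, called its \defn{dual immersion}, and the face numbers can be read from the self-intersections of this hypersurface.
For instance, the facets correspond to the $(d-1)$-fold points.

E.~Babson and C.~Chan~\cite{BabsonChan} showed that every normal crossing immersion is part of the dual immersion of a cubical \emph{sphere}, and thereby reduced the parities of the face numbers of cubical PL spheres to a question of topology.
Their construction does not provide convex polytopes.
A.~Schwartz and G.~M.~Ziegler~\cite{SchwartzZiegler} raised the lack of a similar result for polytopes, and settled the case~$d = 4$.
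From Boy's surface, they obtained the first cubical $4$-polytope with an odd number of facets.
To our knowledge, the realization problem has remained open for all~$d \ge 5$, and no cubical polytope of dimension at least~$5$ with an odd number of facets was known.

Our main result is that, in any dimension, every smooth normal crossing immersion is equivalent to the dual immersion of a convex cubical polytope with some embedded components removed (Theorem~\ref{thm:polytope}).
As embedded components do not affect parities, convexity imposes no restriction on face numbers modulo~$2$ (Theorem~\ref{thm:mod2}).
Combining this with the work of P.~Eccles and J.~Lannes on multiple points and with the solution of the Kervaire invariant problem, we obtain that a cubical $d$-polytope with an odd number of facets exists precisely when
\[
d \in \{2,\ 3,\ 4,\ 5,\ 7,\ 8,\ 15,\ 31,\ 63,\ 127\}
\]
(Theorem~\ref{thm:odd}).
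The new part is the existence in the last seven of these dimensions.
The obstruction in the dimensions outside this list is the topological one of~\cite{BabsonChan}.

The method comes from the pebble tree polytopes of V.~Pilaud~\cite{Pilaud}, which turned the polytopal complexes of~\cite{PoirierTradler} into convex polytopes.
There, one first builds a fan, and then satisfies its wall-crossing inequalities with a sum of three height functions of very different magnitudes.
Each height is in charge of one kind of wall, and is large enough to absorb the errors that the smaller heights make on these walls.
We use the same strategy with one height for each of many hypersurfaces, each allowed to bend where it crosses the previous ones.
A hypersurface which crosses itself does not fit in such a hierarchy.
We therefore describe it by local equations, and give it a height which is a sum of compactly supported terms, at the cost of creating further embedded hypersurfaces.
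Separation of scales is also classical for regular refinements~\cite{DeLoeraRambauSantos} and for deformed cubes~\cite{JoswigZiegler}, and our bent hypersurfaces are familiar in the theory of neural networks (see Remark~\ref{rem:networks}).

Section~\ref{sec:combinatorics} contains the combinatorial material: dual immersions (Section~\ref{subsec:dual}), their relation to face numbers (Section~\ref{subsec:multiple}), and towers of bent hyperplanes (Section~\ref{subsec:towers}).
Section~\ref{sec:geometry} contains the construction.
We give a local criterion for a polytope to be cubical (Section~\ref{subsec:preliminaries}), describe a given immersion by piecewise linear equations (Section~\ref{subsec:walls}), and choose the heights (Section~\ref{subsec:polytope}).
Section~\ref{sec:numerology} draws the consequences for $f$-vectors (Section~\ref{subsec:mod2}) and for numbers of facets (Section~\ref{subsec:odd}).


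\section{Cubical combinatorics}
\label{sec:combinatorics}

We recall here dual immersions (Section~\ref{subsec:dual}) and their multiple points (Section~\ref{subsec:multiple}), and then introduce towers (Section~\ref{subsec:towers}).
Unless stated otherwise, $d \ge 3$ and~$n := d-1$, and $S^n$ is the unit sphere of~$\R^d$.


\subsection{Dual immersions}
\label{subsec:dual}

\begin{definition}
A \defn{normal crossing immersion} is a continuous map~$j : M \to S^n$ from a closed, possibly disconnected, $(n-1)$-manifold, such that each point of~$S^n$ has a chart in which~$j$ is the natural map from a disjoint union of distinct coordinate hyperplanes, called \defn{sheets}.
It is \defn{smooth} if~$M$, $j$ and these charts are smooth.
A connected component of~$M$ is \defn{embedded} if~$j$ is injective on it.
Two immersions~$j$ and~$j'$ are \defn{equivalent} if~$j' \circ \hat\theta = \theta \circ j$ for some homeomorphisms~$\theta : S^n \to S^n$ and~$\hat\theta : M \to M'$.
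\end{definition}

A polytope is \defn{cubical} if all its proper faces are combinatorial cubes.
A \defn{cubical sphere} is a cubical complex PL homeomorphic to~$S^n$, for instance the boundary of a cubical $d$-polytope.
We identify each $k$-face of a cubical sphere with~$[0,1]^k$, compatibly with inclusions up to symmetries of the cube.

\begin{definition}
The \defn{midcubes} of a $k$-face are its $k$ subsets~$\{x_i = 1/2\}$, one for each of its $k$ \defn{directions}.
The \defn{dual manifold} of a cubical sphere~$K$ is obtained from the disjoint union of all midcubes by identifying each midcube of a face~$F$ with its trace in the midcubes of the same direction of the faces containing~$F$.
Its natural map to~$K \cong S^n$ is a normal crossing immersion~$j_K$, the \defn{dual immersion} of~$K$.
For a cubical polytope~$P$, we write~$j_P$ for~$j_{\partial P}$.
\end{definition}

\begin{example}
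The dual manifold of the $d$-cube consists of $d$ embedded spheres.
More generally, the dual immersion of a cubical zonotope is the arrangement of great spheres orthogonal to its edges.
\end{example}


\subsection{Multiple points}
\label{subsec:multiple}

\begin{notation}
For a normal crossing immersion~$j$ and~$0 \le k \le n$, let~$M_k(j)$ be the space of pairs formed by a point~$x \in S^n$ and a $k$-element subset of~$j^{-1}(x)$.
It is a closed $(n-k)$-manifold, whose Euler characteristic we denote by~$\chi_k(j)$.
Thus $M_0(j) = S^n$, $M_1(j) = M$, and $\chi_n(j)$ is the number of $n$-fold points.
We write~$f_k(K)$ for the number of $k$-faces of a cubical sphere~$K$.
\end{notation}

The next two lemmas are essentially contained in~\cite{BabsonChan}.
We include their short proofs.

\begin{lemma}
\label{lem:faceNumbers}
For any cubical sphere~$K$, we have
\[
\sum_{k=0}^n f_k(K) \, z^k = \sum_{k=0}^n \chi_k(j_K) \, (1+z)^k .
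\]
\end{lemma}

\begin{proof}
The manifold~$M_k(j_K)$ has one $(i-k)$-cell for each choice of an $i$-face of~$K$ and of $k$ of its directions.
Hence $\chi_k(j_K) = \sum_i (-1)^{i-k} \binom{i}{k} f_i(K)$, that is, $\sum_k \chi_k(j_K) \, w^k = \sum_i f_i(K) \, (w-1)^i$.
\end{proof}

\begin{lemma}
\label{lem:embedded}
If~$j'$ is obtained from~$j$ by deleting an embedded component, then ${\chi_k(j') \equiv \chi_k(j)}$ modulo~$2$ for all~$k$.
\end{lemma}

\begin{proof}
By the Jordan--Brouwer theorem, the image~$H$ of this component bounds a compact region~$D$ of~$S^n$.
For~$k \ge 1$, the manifold~$M_k(j)$ is the disjoint union of~$M_k(j')$ and of the part of~$M_{k-1}(j')$ lying above~$H$.
The latter is the boundary of the compact manifold formed by the part of~$M_{k-1}(j')$ lying above~$D$, so its Euler characteristic is even.
\end{proof}


\subsection{Towers}
\label{subsec:towers}

The walls of our fans will be zero sets of the following piecewise linear functions.

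\begin{definition}
Let~$U \subseteq \R^d \ssm \{0\}$ be an open cone, not necessarily convex.
For functions $g_1, \dots, g_m$ on~$U$, let~$\A(g_1, \dots, g_m)$ be the vector space spanned by the linear forms and by~$|g_1|, \dots, |g_m|$.
The sequence~$g = (g_1, \dots, g_m)$ is a \defn{tower} on~$U$ if~$g_i \in \A(g_1, \dots, g_{i-1})$ for all~$i$.
The tower is \defn{generic} if, whenever~$g_i(x) = 0$, the function~$g_i$ does not vanish identically near~$x$ on the set
\[
\{ y \in U \mid g_h(y) = 0 \text{ for all } h < i \text{ such that } g_h(x) = 0 \}.
\]
A \defn{cell} of~$g$ is a nonempty set consisting of all points of~$U$ at which~$g$ has a given sign vector.
\end{definition}

By induction on~$m$, each cell is the trace on~$U$ of a relatively open polyhedral cone, and all functions of~$\A(g)$ are linear on it.
Note that~$\A(g)$ contains~$g_i^+ := \max(g_i, 0) = (g_i + |g_i|)/2$.

\begin{example}
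Denote the coordinates of~$\R^d$ by~$x_0, \dots, x_n$.
They form a generic tower on~$\R^d \ssm \{0\}$.
It remains generic if we append the function~$3x_0 - |x_0| - \dots - |x_n|$, whose zero set is the cone over the boundary of a cross-polytope in the hyperplane~$x_0 = 1$.
\end{example}

\begin{lemma}
\label{lem:local}
Let~$g$ be a generic tower on~$U$, let~$x \in U$, and let~$h_1, \dots, h_k$ be the functions of~$g$ vanishing at~$x$, in their order in~$g$.
\begin{enumerate}[(i)]
\item Near~$x$, any~$u \in \A(g)$ can be written as~$u = \ell + \sum_s c_s |h_s|$, where the linear form~$\ell$ and the coefficients~$c_s$ only depend on~$u$ and on the cell of~$x$.
\item There are independent linear forms~$y_1, \dots, y_k$ vanishing at~$x$ such that $h_r = y_r + \sum_{s < r} c_{sr} |h_s|$ near~$x$.
\item Near~$x$, the cells of~$g$ are the preimages under~$(y_1, \dots, y_k)$ of the relatively open cones of a complete simplicial fan of~$\R^k$, combinatorially isomorphic to the fan of coordinate orthants.
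\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), go through the tower from its last function to its first.
Whenever~$g_i(x) \ne 0$, replace~$|g_i|$ by~$\pm g_i$ and expand~$g_i$ in~$\A(g_1, \dots, g_{i-1})$.

Applied to~$h_r$, this gives the formula of~(ii), and evaluating at~$x$ shows that~$y_r(x) = 0$.
The common zero set of~$h_1, \dots, h_{r-1}$ thus agrees near~$x$ with the common kernel of~$y_1, \dots, y_{r-1}$, and~$h_r = y_r$ there.
By genericity, $y_r$ is not in the span of~$y_1, \dots, y_{r-1}$.

Finally, the map~$z \mapsto y$ given by~$y_r = z_r - \sum_{s<r} c_{sr} |z_s|$ is triangular, hence a homeomorphism of~$\R^k$, and it is linear on each orthant.
The images of the orthants form the fan of~(iii).
\end{proof}

\begin{definition}
If exactly one function~$h$ of a generic tower~$g$ vanishes at~$x$, then~$h$ is a nonzero linear form near~$x$, and any~$u \in \A(g)$ is uniquely written as~$\ell + c|h|$ near~$x$.
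We call~$c$ the \defn{bend} of~$u$ at~$x$.
\end{definition}

By Lemma~\ref{lem:local}\,(i), a given function of~$\A(g)$ has only finitely many different bends.

\begin{lemma}
\label{lem:append}
Let~$g$ be a generic tower and~$u \in \A(g)$.
For all linear forms~$\ell$ outside finitely many proper affine subspaces, appending~$u + \ell$ to~$g$ yields a generic tower.
\end{lemma}

\begin{proof}
Near a point~$x$, the common zero set of the functions of~$g$ vanishing at~$x$ is a linear subspace~$W$, on which~$u$ agrees with a linear form~$\ell'$.
Both~$W$ and~$\ell'$ only depend on the cell of~$x$, and~$W \ne 0$ since~$x \in W$.
It suffices that~$\ell + \ell'$ does not vanish on~$W$, for each of the finitely many cells.
\end{proof}

\begin{remark}
\label{rem:networks}
A tower lists the neurons of a ReLU network with skip connections.
The transversality of the resulting bent hyperplanes was studied in~\cite{GrigsbyLindsey}, and the fact that they are dual to a cubical complex appears in~\cite{Masden}.
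Lemma~\ref{lem:bump} below is a variant of the classical approximation by ridge functions~\cite{Pinkus}.
Observe that the zero set of each function of a tower on~$\R^d \ssm \{0\}$ is embedded.
By Lemma~\ref{lem:embedded}, a single tower cannot produce any interesting parity, which is why we also need towers on small cones.
\end{remark}


\section{Cubical geometry}
\label{sec:geometry}

We now realize a given immersion by a polytope.
After a criterion on support functions (Section~\ref{subsec:preliminaries}), we construct the walls of the normal fan (Section~\ref{subsec:walls}) and then the polytope itself (Section~\ref{subsec:polytope}).


\subsection{Geometric preliminaries}
\label{subsec:preliminaries}

See~\cite{Ziegler} for background on polytopes and fans.
The \defn{support function} of a polytope~$P \subset \R^d$ is~$\Psi(x) := \max_{v \in P} \langle x, v \rangle$.
Support functions of polytopes are exactly the convex, positively homogeneous, piecewise linear functions, and the domains of linearity of~$\Psi$ are the maximal cones of the normal fan of~$P$.
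We denote by~$P^x$ the face of~$P$ on which~$\langle x, \cdot \rangle$ is maximal.
Its support function is the directional derivative of~$\Psi$ at~$x$.

We use the wall-crossing criterion in the following form (see \textit{e.g.}~\cite[Lem.~2.1]{ChapotonFominZelevinsky}).
If a function is linear on each cone of a complete simplicial fan and strictly convex across each wall, then it is the support function of a polytope with this normal fan.

\begin{proposition}
\label{prop:criterion}
Let~$\Psi : \R^d \to \R$ be continuous and positively homogeneous.
Assume that $\R^d \ssm \{0\}$ is covered by open cones, each carrying a generic tower~$g$ such that~$\Psi \in \A(g)$ and all bends of~$\Psi$ are positive.
Then~$\Psi$ is the support function of a polytope~$P$, and~$P^x$ is a combinatorial cube for all~$x \ne 0$.
If~$P$ has dimension~$d$, then~$j_P$ is equivalent to the immersion whose sheets at~$x \in S^n$ are the zero sets of the functions of~$g$ vanishing at~$x$.
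\end{proposition}

\begin{proof}
Fix~$x \ne 0$ and use the notation of Lemma~\ref{lem:local}.
Near~$x$, the function~$\Psi$ is the sum of a linear form and of a function of~$(y_1, \dots, y_k)$ which is linear on the cones of the fan of Lemma~\ref{lem:local}\,(iii).
In the relative interior of a wall of this fan, exactly one function of the tower vanishes, and the positivity of the bend is the wall-crossing inequality.
Hence~$\Psi$ is convex near~$x$, and its domains of linearity near~$x$ are given by this fan.

Therefore, $\Psi$ is convex along each segment avoiding the origin, and thus convex by continuity.
It has finitely many linear pieces since~$S^n$ is compact.
So it is the support function of a polytope~$P$.
The normal fan of~$P^x$ is, up to lineality, the fan of Lemma~\ref{lem:local}\,(iii).
Thus~$P^x$ is a combinatorial $k$-cube, whose directions correspond to~$h_1, \dots, h_k$.

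Assume now that~$\dim P = d$.
The barycentric subdivision of~$\partial P$ and that of the trace of the normal fan on~$S^n$ both realize the order complex of the proper faces of~$P$, which gives a homeomorphism~$\partial P \cong S^n$.
The midcube of a face~$F$ in a given direction is the union of the simplices given by the chains of faces of~$F$ which all contain an edge in this direction.
These are the faces of~$F$ whose normal cones lie in the zero set of the corresponding function~$h_r$.
The homeomorphism thus matches the sheets of the two immersions.
\end{proof}


\subsection{Prescribed walls}
\label{subsec:walls}

We identify~$\R^n$ with the affine hyperplane~$x_0 = 1$ of~$\R^d$, and also with an open hemisphere of~$S^n$ by central projection.
Functions on a subset of~$\R^n$ are identified with positively homogeneous functions on the cone over this subset.
We denote by~$\|u\|$ the maximum of~$\sup |u|$ and of the Lipschitz constant of a function~$u$ on~$\R^n$.

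Fix a smooth normal crossing immersion~$j : M \to S^n$.
As it is not surjective, we may assume that its image lies in~$\R^n$.
We first describe it by an equation.

\begin{notation}
\label{not:tube}
Let~$T$ be the bundle of normal vectors to~$j$ of length less than a small constant, and let~$p : T \to \R^n$ be the local diffeomorphism~$p(m,v) := j(m) + v$.
Let~$L$ be the pullback to~$T$ of the normal line bundle of~$j$.
Let~$f$ be the tautological section~$(m,v) \mapsto v$ of~$L$, rescaled so that~$T = \{|f| < 4\}$.
For~$a < 4$, the set~$T_a := \{|f| \le a\}$ is compact, and~$T_0 = M$.

Near any~$t \in T$, the bundle~$L$ has a unit section, unique up to sign, and~$p$ is invertible.
A section~$u$ of~$L$ thus defines, up to sign, a germ of function~$u_t$ at~$p(t)$.
We denote by~$\|u\|$ the supremum over~$t \in T_3$ of~$|u(t)|$ and of the local Lipschitz constant of~$u_t$.
We choose~$T$ so thin that
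\begin{equation}
\label{eq:independent}
df_{t_1}, \dots, df_{t_k} \text{ are linearly independent for any distinct } t_1, \dots, t_k \text{ in a fiber of } p .
\end{equation}
This is possible by compactness, since~\eqref{eq:independent} holds for points of~$M$ and since~$p$ is injective near each point of~$M$.
\end{notation}

The goal of this section is the following statement.

\begin{proposition}
\label{prop:walls}
There exist a generic tower~$g$ on~$\R^d \ssm \{0\}$ starting with~$x_0, \dots, x_n$, and a continuous compactly supported section~$\tf$ of~$L$, whose zero set in~$T_3$ is denoted by~$\tM$, such that:
\begin{enumerate}[(i)]
\item $\tM \subseteq T_1$, and the restriction of~$p$ to~$\tM$ is equivalent to~$j$,
\item each germ~$\tf_t$ is the germ of a function of~$\A(g)$,
\item for any~$x \in \R^n$, appending to~$g$ the germs~$\tf_t$ for all~$t \in \tM \cap p^{-1}(x)$ yields a generic tower near~$x$,
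\item there are finitely many open sets~$V_\alpha \subseteq T_2$, on which~$p$ is injective and~$L$ is trivial, and functions~$b_\alpha$ of the tower~$g$, such that~$b_\alpha < 0$ outside the cone over a compact subset of~$p(V_\alpha)$, and the sets~$\{t \in V_\alpha \mid b_\alpha(p(t)) > 0\}$ cover~$\tM$.
\end{enumerate}
\end{proposition}

Two lemmas are needed.
The first says that towers approximate bump functions, and the second that normal crossings survive Lipschitz perturbations.

\begin{lemma}
\label{lem:bump}
Let~$\varphi \ge 0$ be a smooth compactly supported function on~$\R^n$, and let~$\varepsilon > 0$.
Any generic tower on~$\R^d \ssm \{0\}$ extends to a generic tower whose last function~$b$ is negative outside the cone over~$\{\varphi > 0\}$ and satisfies~$\|b^+ - \varphi\| < \varepsilon$ on~$\R^n$.
\end{lemma}

\begin{proof}
Choose~$R$ with~$\supp \varphi \subset (-R,R)^n$, let~$Q := [-2R,2R]^n$, and let~$\eta > 0$ be small.

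Polynomials are dense in~$C^1(Q)$, and any polynomial is a sum of powers of affine forms, with real coefficients.
So there is a sum~$\sum_{k=1}^r q_k(\langle w_k, x \rangle)$, with univariate polynomials~$q_k$ and nonzero vectors~$w_k$, within~$\eta/3$ of~$\varphi$ on~$Q$ for the norm~$\|\cdot\|$.
Replace each~$q_k$ by its piecewise linear interpolation on a grid of mesh~$\mu$.
This changes the sum by~$O(\mu)$ in norm, and produces a function
\[
v = \ell_0 + \sum_{i \ge 1} c_i |\ell_i| ,
\]
where~$c_i = O(\mu)$ and each~$\ell_i$ with~$i \ge 1$ is of the form~$\langle w_k, x \rangle - s x_0$ for a grid point~$s$.
If we now perturb the forms~$\ell_i$ by a small enough amount, then at each point of~$Q$ at most one of them changes sign for each~$k$.
This changes~$v$ again by~$O(\mu)$ in norm on~$Q$.
Taking~$\mu$ small and using Lemma~\ref{lem:append}, we may thus append the perturbed forms~$\ell_i$ to the tower while keeping~$\|v - \varphi\| < \eta$ on~$Q$.

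Next, append linear forms~$m_1, \dots, m_{2n}$ close to the forms~$\pm x_i - R x_0$ for~$1 \le i \le n$.
The region where all of them are nonpositive is the cone over a polytope~$Q' \subset Q$ containing~$\supp \varphi$ in its interior.
Consider
\[
b := v - 3 \eta \, x_0 - N \sum_{i=1}^{2n} m_i^+ .
\]
On~$Q'$, we have~$\varphi - 4\eta < b < \varphi - 2\eta$.
In particular~$b < 0$ on~$\partial Q'$.
By compactness of~$S^n$, for~$N$ large, $b$ is negative at all nonzero points outside the cone over the interior of~$Q'$.
By Lemma~\ref{lem:append}, we can add a small linear form to~$b$ and append it to the tower, so that this last property persists, and that~$\varphi - 5\eta < b < \varphi - \eta$ and~$|\nabla b - \nabla \varphi| < 2\eta$ almost everywhere on~$Q'$.

Then~$b < 0$ outside the cone over~$\{\varphi > 0\}$, and~$|b^+ - \varphi| \le 5\eta$.
The gradient of~$b^+ - \varphi$ has norm at most~$2\eta$ where~$b > 0$.
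Where~$b < 0$, it equals~$-\nabla \varphi$ and we have~$\varphi \le 5\eta$.
As~$\varphi \ge 0$, its gradient vanishes on~$\{\varphi = 0\}$, so the maximum of~$|\nabla \varphi|$ on~$\{\varphi \le 5\eta\}$ tends to~$0$ with~$\eta$.
Hence~$\|b^+ - \varphi\| < \varepsilon$ for~$\eta$ small enough.
\end{proof}

\begin{lemma}
\label{lem:stability}
There is~$\varepsilon > 0$ such that, for any section~$\tf$ of~$L$ with~$\|\tf - f\| < \varepsilon$, the zero set~$\tM$ of~$\tf$ in~$T_3$ is contained in~$T_1$, and the restriction of~$p$ to~$\tM$ is equivalent to~$j$.
\end{lemma}

\begin{proof}
The first claim holds as soon as~$\varepsilon < 1$.
For the second, we choose vectors~$X_t \in \R^n$, depending smoothly on~$t \in T$ and changing sign together with~$f_t$, such that
\[
df_{t'}(X_t) = \delta_{t,t'} \qquad \text{for all } t, t' \in T_3 \text{ with } p(t) = p(t').
\]
Such vectors exist locally by~\eqref{eq:independent} and the compactness of~$T_3$.
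The conditions are affine, so local solutions can be patched by a partition of unity.

Fix a smooth function~$\omega : T \to [0,1]$, equal to~$1$ on~$T_1$ and supported in the interior of~$T_2$, and set~$\eta := \omega \cdot (\tf - f)$.
The zero set of~$f + \eta$ in~$T_2$ is~$\tM$.
By compactness, there is~$r > 0$ such that each~$t \in T_2$ lies on an inverse branch of~$p$, defined on the ball of radius~$r$ around~$p(t)$ and with values in~$T_3$.

Given~$x \in \R^n$, let~$t_1, \dots, t_k$ be the points of~$T_2$ above~$x$.
Their branches turn~$X$ and~$f$ into vector fields~$X_1, \dots, X_k$ and functions~$f_1, \dots, f_k$ on the ball around~$x$, with~$df_a(X_{a'}) = \delta_{a,a'}$.
Let~$\theta(x)$ be the image of~$x$ under the time one flow of the vector field~$\sum_a \eta(t_a) X_a$, in which the coefficients~$\eta(t_a)$ are constants.
For small~$\varepsilon$, the trajectory stays in the ball, and
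\begin{equation}
\label{eq:flow}
f_a(\theta(x)) = f(t_a) + \eta(t_a) \qquad \text{for all } 1 \le a \le k .
\end{equation}
Since~$\eta$ vanishes near the boundary of~$T_2$, we can locally write
\[
\theta(x) = \Phi \big( x, \eta(t_1(x)), \dots, \eta(t_k(x)) \big),
\]
where~$t_1(\cdot), \dots, t_k(\cdot)$ are inverse branches of~$p$, and~$\Phi$ is smooth, independent of~$\tf$, and satisfies ${\Phi(x,0) = x}$.
The map~$\theta$ is the identity outside the compact set~$p(T_2)$, which is covered by finitely many such formulas.
Hence~$\|\theta - \mathrm{id}\| = O(\varepsilon)$.
For small~$\varepsilon$, the map~$\theta$ is thus a homeomorphism of~$\R^n$, and it extends by the identity to~$S^n$.

For~$t \in T_2$, let~$\hat\theta(t)$ be the point above~$\theta(p(t))$ on the branch of~$t$.
By~\eqref{eq:flow}, we have~$\hat\theta(t) \in M$ if and only if~$t \in \tM$.
For~$m \in M$, the point above~$\theta^{-1}(j(m))$ on the branch of~$m$ is the unique preimage of~$m$ under~$\hat\theta$.
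So~$\hat\theta$ restricts to a homeomorphism~$\tM \to M$ with~$j \circ \hat\theta = \theta \circ p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Cover~$T_3$ by finitely many open sets~$V_\alpha \subseteq T$, on each of which~$p$ is injective and~$L$ has a unit section~$s_\alpha$.
We take them so small that those meeting~$T_1$ are contained in~$T_2$.
Choose smooth functions~$\rho_\alpha \ge 0$, compactly supported in~$V_\alpha$, with sum~$1$ on~$T_3$.
We have
\[
\rho_\alpha f = \rho_\alpha \, (5 + f/s_\alpha) \cdot s_\alpha + 5 \rho_\alpha \cdot (-s_\alpha).
\]
Using each set~$V_\alpha$ twice, with opposite unit sections, we can thus write~$f = \sum_\alpha \varphi_\alpha s_\alpha$ on~$T_3$, where the smooth functions~$\varphi_\alpha \ge 0$ are compactly supported in~$V_\alpha$ and the sets~$\{\varphi_\alpha > 0\}$ cover~$T_3$.

Start from the tower~$(x_0, \dots, x_n)$ and apply Lemma~\ref{lem:bump} successively to all the functions~$\varphi_\alpha$, seen on~$p(V_\alpha) \subset \R^n$.
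We obtain a generic tower~$g$ containing functions~$b_\alpha$ with~$b_\alpha^+$ close to~$\varphi_\alpha$.
Let~$\beta_\alpha$ be the function on~$T$ equal to~$b_\alpha^+ \circ p$ on~$V_\alpha$ and to~$0$ elsewhere.
Its support is contained in that of~$\varphi_\alpha$.
Define
\[
\tf := \sum_\alpha c_\alpha \, \beta_\alpha \, s_\alpha
\]
for real parameters~$c_\alpha$.
If the approximations are good enough and all~$c_\alpha$ are close to~$1$, then the sets~$\{\beta_\alpha > 0\}$ cover~$T_3$, and Lemma~\ref{lem:stability} gives~(i).
Keeping the indices~$\alpha$ for which~$V_\alpha$ meets~$T_1$ gives~(iv).
The germ~$\tf_t$ is the sum of the functions~$\pm c_\alpha b_\alpha^+$ over the indices~$\alpha$ with~$t \in V_\alpha$, which gives~(ii).

It remains to choose~$c = (c_\alpha)$ so that~(iii) holds.
Fix a cell~$\sigma$ of~$g$ and an integer~$k \ge 1$.
Consider the manifold of $k$-tuples~$(t_1, \dots, t_k)$ of distinct interior points of~$T_3$ lying above a common point of~$\sigma \cap \R^n$.
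On this manifold, $(\tf(t_1), \dots, \tf(t_k))$ is a smooth section of a vector bundle of rank~$k$, depending linearly on~$c$.
For each~$a$, there is an index~$\alpha$ with~$\beta_\alpha(t_a) > 0$, and then~$\beta_\alpha(t_{a'}) = 0$ for all~$a' \ne a$, because~$p$ is injective on~$V_\alpha$.
So the derivative with respect to~$c$ is surjective.
By Sard's theorem, for almost all~$c$, these sections are transverse to the zero section for all~$\sigma$ and~$k$.
For such a choice, if~$t_1, \dots, t_k$ are the points of~$\tM$ above~$x \in \sigma$, then~$\tf_{t_1}, \dots, \tf_{t_k}$ restrict to independent linear forms on~$\sigma$ near~$x$.
Since~$\sigma$ is near~$x$ the common zero set of the functions of~$g$ vanishing at~$x$, the extended tower satisfies the genericity condition at~$x$.
This holds for all~$x \in \R^n$, which proves~(iii).
\end{proof}


\subsection{Prescribed polytope}
\label{subsec:polytope}

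We can now choose the heights and prove our main result.

\begin{theorem}
\label{thm:polytope}
For any~$d \ge 3$ and any smooth normal crossing immersion~$j : M \to S^{d-1}$, there is a cubical $d$-polytope~$P$ whose dual immersion~$j_P$ becomes equivalent to~$j$ after deleting some of its embedded components.
\end{theorem}

\begin{proof}
Take~$g = (g_1, \dots, g_m)$, $\tf$, $\tM$, $V_\alpha$ and~$b_\alpha$ as in Proposition~\ref{prop:walls}.
Let~$\tf_\alpha$ be the function on~$p(V_\alpha)$ obtained from~$\tf$ and a unit section of~$L$ over~$V_\alpha$.
On the cone over~$p(V_\alpha)$, define
\[
G_\alpha := b_\alpha + \delta \, |\tf_\alpha| + \ell_\alpha ,
\]
for a number~$\delta > 0$ and a linear form~$\ell_\alpha$.
Fix a compact subset~$K_\alpha$ of~$p(V_\alpha)$ containing~$\{b_\alpha \ge 0\}$ in its interior.
The set~$p(V_\alpha)$ is bounded, and~$\tf_\alpha$ is bounded on it.
So for small~$\delta$ and~$\ell_\alpha$, the function~$G_\alpha$ is negative outside the interior of~$K_\alpha$, and~$G_\alpha^+$ extends by zero to a continuous homogeneous function on~$\R^d$.
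Moreover, by Proposition~\ref{prop:walls}\,(iv) and the compactness of~$\tM$, for small~$\ell_\alpha$,
\begin{equation}
\label{eq:cover}
\text{each } t \in \tM \text{ belongs to some } V_\alpha \text{ with } G_\alpha(p(t)) > 0 .
\end{equation}

By Proposition~\ref{prop:walls}\,(ii) and~(iii), each~$x \ne 0$ has an open conical neighborhood~$U$ carrying a generic tower, formed by~$g$ followed by the germs~$\tf_t$ for the points~$t \in \tM$ above the ray of~$x$, if any.
We take~$U$ so small that the zero sets of these germs account for all points of~$\tM$ above~$U$.
We also require that for each~$\alpha$, either~$U$ avoids the cone over~$K_\alpha$, or~$\tf_\alpha$ is defined on~$U$ and~$|\tf_\alpha|$ belongs to the space~$\A$ of this tower.
This is possible because, if~$\tf_\alpha$ is defined at~$x$, then either it is one of the germs~$\pm \tf_t$ above, or it has constant sign near~$x$.
Finitely many such cones~$U$ cover~$\R^d \ssm \{0\}$.
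On each of them, append to the tower all functions~$G_\alpha$ for which the second alternative holds.
By Lemma~\ref{lem:append}, we can choose the small forms~$\ell_\alpha$ one after the other so that these finitely many towers are all generic.

We now define
\[
\boxed{\ \Psi := \lambda_1 |g_1| + \dots + \lambda_m |g_m| + \sum_\alpha G_\alpha^+ \ }
\]
for some coefficients~$\lambda_1 \gg \lambda_2 \gg \dots \gg \lambda_m \gg 1$.
On each cone~$U$, the function~$\Psi$ belongs to the space~$\A$ of the tower of~$U$.
To apply Proposition~\ref{prop:criterion}, we compute the bend of~$\Psi$ at a point~$x \in U$ where exactly one function of this tower vanishes.

\medskip\noindent\textbf{Case 1.}
The vanishing function is~$G_\alpha$.
All terms of~$\Psi$ other than~$G_\alpha^+$ are linear near~$x$, and the bend is~$1/2$.

\medskip\noindent\textbf{Case 2.}
The vanishing function is a germ of~$\tf$, at the point~$t \in \tM$ above the ray of~$x$.
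All functions of~$\A(g)$ are linear near~$x$.
The term~$G_\alpha^+$ has bend~$\delta$ if~$t \in V_\alpha$ and~$G_\alpha(x) > 0$, and is linear near~$x$ otherwise.
By~\eqref{eq:cover}, the bend of~$\Psi$ is at least~$\delta$.

\medskip\noindent\textbf{Case 3.}
The vanishing function is~$g_i$.
The terms~$|g_h|$ with~$h < i$ are linear near~$x$.
So the bend of~$\Psi$ is~$\lambda_i$ plus the bend of
\[
\lambda_{i+1} |g_{i+1}| + \dots + \lambda_m |g_m| + \sum_\alpha G_\alpha^+ .
\]
The latter may be negative, but it takes finitely many values, which only depend on~$\lambda_{i+1}, \dots, \lambda_m$.
Choosing successively~$\lambda_m, \lambda_{m-1}, \dots, \lambda_1$ large enough makes all these bends positive.

\medskip
By Proposition~\ref{prop:criterion}, $\Psi$ is the support function of a polytope~$P$ such that~$P^x$ is a combinatorial cube for all~$x \ne 0$.
As~$\Psi$ has a positive bend along each coordinate hyperplane, $P$ has an edge parallel to each coordinate axis.
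So~$P$ is a cubical $d$-polytope.
Its dual immersion is equivalent to the union of~$p : \tM \to S^n$ with the hypersurfaces~$\{g_i = 0\}$ and~$\{G_\alpha = 0\}$ of~$S^n$.
The first is equivalent to~$j$ by Proposition~\ref{prop:walls}\,(i), and all components of the others are embedded.
\end{proof}

\begin{example}
Any immersion of a closed smooth $(d-2)$-manifold in~$\R^{d-1}$ can be perturbed to have normal crossings.
Hence, any such manifold which is connected and immerses in~$\R^{d-1}$ is homeomorphic to a component of the dual manifold of a cubical $d$-polytope.
\end{example}

\begin{remark}
The results of~\cite{BabsonChan, SchwartzZiegler} are stated for PL immersions, while Theorem~\ref{thm:polytope} concerns smooth immersions up to homeomorphism.
Lemma~\ref{lem:smoothing} below shows that this makes no difference for the parities of face numbers.
\end{remark}


\section{Cubical numerology}
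\label{sec:numerology}

We finally apply Theorem~\ref{thm:polytope} to the whole $f$-vector (Section~\ref{subsec:mod2}) and to its last entry (Section~\ref{subsec:odd}).


\subsection{Face numbers modulo $2$}
\label{subsec:mod2}

\begin{theorem}
\label{thm:mod2}
For~$d \ge 3$ and a polynomial~$F \in \F_2[z]$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F = \sum_k f_k(\partial P) \, z^k$ for some cubical $d$-polytope~$P$,
\item $F = \sum_k f_k(K) \, z^k$ for some cubical sphere~$K$ of dimension~$d-1$,
\item $F = \sum_k \chi_k(j) \, (1+z)^k$ for some smooth normal crossing immersion~$j$ in~$S^{d-1}$.
\end{enumerate}
\end{theorem}

To compare cubical spheres with smooth immersions, we use a standard argument on characteristic numbers.

\begin{lemma}
\label{lem:smoothing}
For any cubical sphere~$K$, there is a smooth normal crossing immersion~$j$ such that ${\chi_k(j) \equiv \chi_k(j_K)}$ modulo~$2$ for all~$k$.
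If the dual manifold of~$K$ is orientable, then the source of~$j$ can be chosen orientable.
\end{lemma}

\begin{proof}
Identify~$K$ with~$S^n$.
Glue the slabs~$\{0 < x_i < 1\}$, for all faces of~$K$ and all their directions, in the same way as the midcubes.
We obtain an open interval bundle~$T$ over the dual manifold, and a local homeomorphism~$p : T \to S^n$, which gives~$T$ a smooth structure.
The functions~$x_i - 1/2$ define a continuous section~$f$ of a line bundle~$L$ on~$T$.
Choose a smooth section~$f'$ with~$|f' - f| < 1/4$.
After a generic perturbation by finitely many bump sections, as in the proof of Proposition~\ref{prop:walls}, the restriction~$j$ of~$p$ to the zero set of~$f'$ is a smooth normal crossing immersion.
If the dual manifold is orientable, then~$L$ is trivial and this zero set is orientable.

For~$k \ge 1$, let~$T^{(k)}$ be the space of $k$-element subsets of the fibers of~$p$.
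It maps to~$S^n$ by a local diffeomorphism, so its Stiefel--Whitney classes are trivial.
It carries the vector bundle~$E$ of rank~$k$ whose fiber is the sum of the $k$ fibers of~$L$.
The sections~$f$ and~$f'$ induce sections of~$E$ with zero sets~$M_k(j_K)$ and~$M_k(j)$.
Along the linear homotopy from~$f$ to~$f'$, all zeros stay in the compact set~$\{|f| \le 1/4\}$.
The two sections of~$E$ thus pull back the Thom class to the same class~$e \in H^k_c(T^{(k)}; \F_2)$.

In both cases, the zero set~$Z$ has a tubular neighborhood isomorphic to~$E|_Z$, and~$e$ is Poincar\'e dual to~$Z$.
This follows from transversality for~$f'$.
For~$f$, the space~$T^{(k)}$ is itself an open cube bundle over~$Z$, with the section as fiber coordinate.
The Whitney formula and the congruence between the Euler characteristic and the top Stiefel--Whitney number hold for topological manifolds~\cite{Fadell}.
Therefore,
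\[
\chi(Z) \equiv \langle w(Z), [Z] \rangle = \langle w(E)^{-1}, [Z] \rangle = \langle w(E)^{-1} \, e, [T^{(k)}] \rangle \pmod 2 ,
\]
and the last expression is the same for~$f$ and~$f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod2}]
Clearly (i) implies~(ii).
By Lemmas~\ref{lem:faceNumbers} and~\ref{lem:smoothing}, (ii) implies~(iii).
Given~$j$ as in~(iii), the polytope~$P$ of Theorem~\ref{thm:polytope} satisfies~$\chi_k(j_P) \equiv \chi_k(j)$ by Lemma~\ref{lem:embedded}, and Lemma~\ref{lem:faceNumbers} gives~(i).
\end{proof}


\subsection{Odd numbers of facets}
\label{subsec:odd}

Call a cubical polytope \defn{odd} if it has an odd number of facets.
We rely on the following three results from topology.
\begin{itemize}
\item A closed $(n-1)$-manifold with a smooth normal crossing immersion in~$S^n$ having an odd number of $n$-fold points exists if and only if either~$n \in \{1,3,4,7\}$, or~$n \equiv 2 \pmod 4$ and there is a framed $n$-manifold of Kervaire invariant one. This is due to P.~Eccles~\cite{Eccles1, Eccles2} and J.~Lannes~\cite{Lannes}, the case~$n = 4$ going back to M.~Freedman~\cite{Freedman}.
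\item If the $(n-1)$-manifold is required to be orientable, such an immersion exists if and only if~$n \in \{1,2,4\}$~\cite{EcclesOriented}.
\item A framed $n$-manifold of Kervaire invariant one exists if and only if~$n \in \{2,6,14,30,62,126\}$. The other dimensions are excluded in~\cite{Browder, HillHopkinsRavenel}, the first three are classical, and the last three are obtained in~\cite{MahowaldTangora, BarrattJonesMahowald, LinWangXu}.
\end{itemize}

\begin{theorem}
\label{thm:odd}
For~$d \ge 2$, there is an odd cubical $d$-polytope if and only if
\[
d \in \{2, 3, 4, 5, 7, 8, 15, 31, 63, 127\}.
\]
\end{theorem}

\begin{proof}
For~$d = 2$, take a triangle.
For~$d \ge 3$, compare the coefficients of~$z^n$ in Theorem~\ref{thm:mod2}.
An odd cubical $d$-polytope exists if and only if some smooth normal crossing immersion in~$S^n$ has an odd number of $n$-fold points.
By the first and third results above, this happens if and only if~$n = d-1$ belongs to~$\{3,4,7\} \cup \{2,6,14,30,62,126\}$.
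\end{proof}

\begin{corollary}
For~$d \ge 3$, there is an odd cubical $d$-polytope with an orientable dual manifold if and only if~$d \in \{3,5\}$.
\end{corollary}

\begin{proof}
Embedded closed hypersurfaces of~$S^n$ are orientable.
So both Theorem~\ref{thm:polytope} and Lemma~\ref{lem:smoothing} preserve orientability, and we conclude in the same way using the second result above.
\end{proof}

\begin{example}
The figure eight gives odd cubical $3$-polytopes, and Boy's surface gives odd cubical $4$-polytopes, as in~\cite{SchwartzZiegler}.
The first new examples are in dimension~$5$.
They come from the $3$-manifolds immersed in~$S^4$ with an odd number of quadruple points studied in~\cite{Freedman}.
In contrast, all cubical polytopes of dimension~$6$, of dimension~$9$ to~$14$, or of dimension at least~$128$ have an even number of facets.
\end{example}

\begin{remark}
Only the entry~$d = 127$ of Theorem~\ref{thm:odd} depends on the recent work~\cite{LinWangXu}.
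Theorems~\ref{thm:polytope} and~\ref{thm:mod2} use none of the three results above.
\end{remark}

Our construction adds many embedded components, and we made no attempt to bound their number.

\begin{problem}
Find the smallest number of facets of an odd cubical $5$-polytope.
\end{problem}


\end{document}
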